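\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Truncated densities and $L^p$-uniqueness]{Truncated densities, local integrability and $L^p$-uniqueness of Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Dirichlet operator $\Delta+\langle\nabla\rho/\rho,\nabla\,\cdot\,\rangle$ on $C_c^\infty(\mathbb{R}^d)$ is $L^p$-unique, $1<p<\infty$, whenever $\nabla\rho/\rho\in L^{2p}_{loc}(\rho\,dx)$. In particular, local integrability to the fourth power implies essential self-adjointness, with no further hypothesis on the density. The result holds on every complete Riemannian manifold and has a counterpart on abstract Wiener spaces. The proof rests on a dimension-free multiplicative inequality, obtained from smooth truncations of the density and a semigroup maximal function. We also show that for $d\geq 2p$ the exponent $2p$ is optimal even among densities bounded above and below, and we give a negative answer to a question of H. Lee about the planar case.
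\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the uniqueness problem for Dirichlet operators
\[Lu=\Delta u+\langle\beta,\nabla u\rangle,\qquad \beta=\nabla\rho/\rho,\qquad u\in C_c^\infty(\mathbb{R}^d),\]
associated with measures $\mu=\rho\,dx$, and for their analogs on manifolds and on Wiener spaces. One asks whether exactly one $C_0$-semigroup on $L^p(\mu)$ has a generator that extends $L$. For $p=2$ this is the question of essential self-adjointness. The density may vanish or be unbounded, so the drift $\beta$ can be very singular. A general reference is \cite{E}.

For the weaker property of Markov uniqueness the local condition $\beta\in L^2_{loc}(\mu)$ is known to be sufficient, \cite{RZ}. For essential self-adjointness Liskevich and Semenov proved in 1992 that the \emph{global} condition $\beta\in L^4(\mu)$ is sufficient, \cite{LS}. Their method gives $L^p$-uniqueness if $\beta\in L^{2p}(\mu)$ and $p>3/2$, see \cite{L99, LR}, and the one-dimensional theory in \cite[Chapter 2]{E} identifies $2p$ as the natural exponent. This leaves the problem whether the \emph{local} condition
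\begin{equation}\label{E:local}
\beta\in L^{2p}_{loc}(\mu)
\end{equation}
suffices. To our knowledge it has remained open even for $p=2$; see the introduction of \cite{Lee} for an account of the known criteria. Liskevich \cite{L99} assumes, in addition to (\ref{E:local}), a weighted Hardy inequality for $\beta$ outside a ball. Kolb \cite{Kolb} treats $p=2$ under an additional Muckenhoupt type condition on $\rho$. Eberle \cite{E, E00} needs larger exponents. Wielens \cite{W}, Bogachev, Krylov and R\"ockner \cite{BKR, BR} and Lee \cite{Lee} consider densities that are locally bounded and locally bounded away from zero.

We prove that (\ref{E:local}) alone implies $L^p$-uniqueness, for all $1<p<\infty$ and on every complete weighted Riemannian manifold, Theorem \ref{T:main}. For $p=2$ the admissible densities are the fourth powers of nonnegative functions in $W^{1,4}_{loc}$; if $d\geq 4$ such a density may vanish on a dense open set. For $p\leq 3/2$ the result seems to be new even under the global condition. On abstract Wiener spaces it is enough that the logarithmic gradient is $p$-integrable and is $2p$-integrable over balls, Theorem \ref{T:Wiener}.

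The main tool is taken from the work of Hinz and Kang on capacities and removable sets in Wiener spaces, \cite{HK}, see also \cite{HMS}. They bound smooth truncations of potentials by means of a pointwise multiplicative estimate of Hedberg type, \cite{Hed}, in which the maximal function of Rota and Stein replaces that of Hardy and Littlewood, so that no constant depends on the dimension. The semigroup generated by $L$ need not satisfy the gradient bounds which this argument requires. We therefore truncate the \emph{density} at each dyadic level and apply the multiplicative estimate for the unperturbed semigroup to each piece. Summation over the levels gives an inequality of Gagliardo-Nirenberg type in $L^{2p}(\mu)$ whose constant depends on $p$ only, Lemma \ref{L:GN}. We combine it with two classical devices, the smooth approximation of the drift, \cite{LS}, and a separation estimate for Schr\"odinger operators of the kind proved by Davies and Okazawa, \cite{D, O}. The latter permits us to confine approximate solutions to bounded sets without any information on the growth of $\beta$.

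We complement these results by counterexamples with densities bounded between two positive constants. For $d\geq 3$ no exponent below $\min\{d,2p\}$ is sufficient, Theorem \ref{T:sharp}. For $d=2$ essential self-adjointness can fail for a continuous positive density in $W^{1,2}_{loc}$, Theorem \ref{T:plane}. This answers the question posed at the end of the introduction of \cite{Lee}. As a consequence, the Sobolev exponents which guarantee essential self-adjointness for nondegenerate densities are now known in every dimension, Corollary \ref{C:class}.

Section \ref{S:prelim} collects definitions and semigroup estimates. In Section \ref{S:main} we deduce the uniqueness theorem from the multiplicative inequality, whose proof follows in Section \ref{S:trunc}. Wiener spaces are treated in Section \ref{S:Wiener}, and the counterexamples in Sections \ref{S:sharp} and \ref{S:plane}.

\section{Preliminaries}\label{S:prelim}

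Throughout, $1<p<\infty$, $p'=p/(p-1)$, and functions are real valued. A densely defined operator $(L,\mathcal{A})$ on $L^p(\mu)$ is called \emph{$L^p$-unique} if exactly one $C_0$-semigroup has a generator extending it. If some generator extends $(L,\mathcal{A})$, then $L^p$-uniqueness holds if and only if $\mathcal{A}$ is a core for this generator, \cite[Chapter 1, Theorem 1.2]{E}. By the Lumer-Phillips theorem a dissipative operator $(L,\mathcal{A})$ is therefore $L^p$-unique if $(1-L)\mathcal{A}$ is dense in $L^p(\mu)$.

By a \emph{weighted manifold} $(M,m)$ we mean a complete connected smooth Riemannian manifold without boundary, together with a measure $m=e^{-\Psi}\mathrm{vol}$, $\Psi\in C^\infty(M)$. We write $\mathcal{L}=\Delta-\langle\nabla\Psi,\nabla\,\cdot\,\rangle$. The main examples are $\mathbb{R}^d$ with Lebesgue measure and $\mathbb{R}^d$ with the standard Gaussian measure.

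\begin{defn}
A measure $\mu=\rho\, m$ is called \emph{differentiable} if $0\leq\rho\in W^{1,1}_{loc}(M)$. Its \emph{logarithmic gradient} is $\beta_\mu:=\nabla\rho/\rho$ on $\{\rho>0\}$ and $\beta_\mu:=0$ elsewhere, and its \emph{Dirichlet operator} is $L_\mu:=\mathcal{L}+\langle\beta_\mu,\nabla\,\cdot\,\rangle$.
\end{defn}

Since $\nabla\rho=\rho\beta_\mu$ a.e., we have
\begin{equation}\label{E:ibp}
\int vL_\mu u\,d\mu=-\int\langle\nabla u,\nabla v\rangle\,d\mu
\end{equation}
for smooth $u$ and $v$, provided that one of $u$, $v$, $\mu$ has compact support. Suppose that $\beta_\mu\in L^p_{loc}(\mu)$. The derivatives of a smooth function vanish a.e. on its zero set, so $(L_\mu,C_c^\infty(M))$ is a well defined operator on $L^p(\mu)$. It is dissipative, as we see by inserting $v=\theta_\delta(u)$ in (\ref{E:ibp}) and letting $\delta\downarrow0$, where
\begin{equation}\label{E:theta}
\theta_\delta(s):=s(s^2+\delta)^{(p-2)/2}.
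\end{equation}

For some $K\geq 0$ consider the curvature condition
\begin{equation}\label{E:CD}
\mathrm{Ric}+\mathrm{Hess}\,\Psi\geq -K.
\end{equation}
It holds with $K=0$ in the two main examples, and with some $K$ on any compact weighted manifold. Let $(P_t)_{t>0}$ be the symmetric Markov semigroup generated by $\mathcal{L}$, with form domain $W^{1,2}(m)$. We put
\[\lambda:=K+1,\qquad Q_t:=e^{-\lambda t}P_t,\qquad \mathcal{R}:=\nabla(\lambda-\mathcal{L})^{-1/2},\]
and we write $f^\ast:=\sup_{t>0}P_t|f|$ for the semigroup maximal function. The following facts are known.

\begin{prop}\label{P:facts}
Assume (\ref{E:CD}) and let $1<q<\infty$. There is a constant $c(q)$ depending only on $q$ such that
\begin{enumerate}
\item[(i)] $\|f^\ast\|_{L^q(m)}\leq c(q)\|f\|_{L^q(m)}$ for $f\in L^q(m)$,
\item[(ii)] $\|\mathcal{R}f\|_{L^q(m)}\leq c(q)\|f\|_{L^q(m)}$ for $f\in L^2(m)\cap L^q(m)$,
\item[(iii)] $|\nabla Q_tf|\leq P_t|\nabla f|$ for $f\in W^{1,2}(m)$,
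\item[(iv)] $|\nabla Q_tf|\leq c(q)\,t^{-1/2}(P_t|f|^q)^{1/q}$ for $f\in L^2(m)\cap L^q(m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) is the maximal theorem of \cite[Chapter III]{St}. Statement (ii) is Bakry's theorem, \cite{Ba, CD}, and (iii) is the gradient bound \cite[Theorem 3.2.4]{BGL}. For positive $f$ the reverse local logarithmic Sobolev inequality, \cite[Theorem 5.5.2]{BGL}, gives
\[te^{-2Kt}\,\frac{|\nabla P_tf|^2}{P_tf}\leq P_t(f\log f)-P_tf\log P_tf.\]
With $A:=(P_tf^q)^{1/q}\geq P_tf$, Jensen's inequality bounds the right hand side by $q'P_tf\,\log(A/P_tf)\leq q'A$. Now (iv) follows by approximation and by splitting $f$ into its positive and negative parts.
\end{proof}

\section{Dirichlet operators and their $L^p$-uniqueness}\label{S:main}

The following is our main result. No curvature condition is imposed.

\begin{theo}\label{T:main}
Let $1<p<\infty$ and let $\mu$ be a differentiable measure on a weighted manifold $(M,m)$ such that $\beta_\mu\in L^{2p}_{loc}(\mu)$. Then $(L_\mu,C_c^\infty(M))$ is $L^p$-unique. In particular, it is essentially self-adjoint in $L^2(\mu)$ if $\beta_\mu\in L^4_{loc}(\mu)$.
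\end{theo}

The statement does not extend to $p=1$, where explosion of the diffusion destroys uniqueness even for smooth positive densities, see \cite{E, Lee}.

The first ingredient of the proof is a multiplicative inequality for the measure $\mu$. It will be proved in Section \ref{S:trunc}.

\begin{lem}\label{L:GN}
Assume (\ref{E:CD}) and let $\mu$ be a differentiable measure with $\beta_\mu\in L^{2p}(\mu)$. Then for all $u\in C_c^\infty(M)$ we have
\begin{equation}\label{E:GN}
\|\nabla u\|_{L^{2p}(\mu)}^2\leq c_1\Big(\|u\|_\infty\|(\lambda-\mathcal{L})u\|_{L^p(\mu)}+\|u\|_\infty^2\|\beta_\mu\|_{L^{2p}(\mu)}^2\Big),
\end{equation}
where $\|u\|_\infty=\sup_M|u|$ and $c_1$ depends only on $p$.
\end{lem}

The second ingredient is a pair of estimates for equations with a smooth drift and a confining potential $V$. It is essential that they do not depend on the size of $V$. From now on let $\varepsilon:=(2p)^{-1/2}$.

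\begin{lem}\label{L:confine}
Let $\nu$ be a differentiable measure with compact support on a weighted manifold $(M,m)$ such that $\beta_\nu\in L^{2p}(\nu)$, and write $\|\cdot\|_s$ for the norm in $L^s(\nu)$, $s<\infty$. Let $\varphi$ be a bounded smooth function, $b$ a smooth vector field, and $V=\omega^{-2}$, where $\omega>0$ is smooth and $|\nabla\omega|\leq\varepsilon$. Then there is $u\in C_c^\infty(M)$ with $\|u\|_\infty\leq\|\varphi\|_\infty$ such that
\begin{equation}\label{E:approx}
u+Vu-\mathcal{L}u-\langle b,\nabla u\rangle=\varphi\quad\text{on }\supp\nu,
\end{equation}
and
\begin{align}
\|Vu\|_p&\leq 2\|\varphi\|_p+2\|b-\beta_\nu\|_{2p}\|\nabla u\|_{2p},\label{E:sep}\\
\|\nabla u\|_{2p}&\leq c_2\|\varphi\|_\infty\big(\nu(M)^{1/(2p)}+\|b\|_{2p}+\|\beta_\nu\|_{2p}\big).\label{E:grad}
\end{align}
The constant $c_2$ depends only on $p$, $(M,m)$ and $\supp\nu$. Under (\ref{E:CD}) it depends only on $p$ and $K$.
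\end{lem}

\begin{proof}
Fix a relatively compact domain $\Omega\supset\supp\nu$ with smooth boundary, $\Omega=M$ if $M$ is compact. The equation in (\ref{E:approx}) has a smooth solution in $\Omega$ with zero boundary values, and by the maximum principle it is bounded by $\|\varphi\|_\infty$. Multiplying it by a cutoff function that equals one near $\supp\nu$ we obtain $u\in C_c^\infty(\Omega)$.

We have $u+Vu-L_\nu u=g$ $\nu$-a.e., where $g:=\varphi+\langle b-\beta_\nu,\nabla u\rangle$. Multiply by $V^{p-1}\theta_\delta(u)$, with $\theta_\delta$ as in (\ref{E:theta}), and use (\ref{E:ibp}). Since $|\nabla V|\leq2\varepsilon V^{3/2}$, we get
\begin{multline*}
\int V^pu\,\theta_\delta(u)\,d\nu+\int V^{p-1}\theta_\delta'(u)|\nabla u|^2d\nu\\
\leq\int|g|V^{p-1}|\theta_\delta(u)|\,d\nu+2(p-1)\varepsilon\int V^{p-1/2}|\theta_\delta(u)||\nabla u|\,d\nu.
\end{multline*}
A computation shows that $\theta_\delta'>0$ and $\theta_\delta(s)^2/\theta_\delta'(s)\leq(s^2+\delta)^{p/2}/(p-1)$. By Young's inequality the last term is therefore at most
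\[\int V^{p-1}\theta_\delta'(u)|\nabla u|^2d\nu+(p-1)\varepsilon^2\int V^p(u^2+\delta)^{p/2}d\nu.\]
Letting $\delta\downarrow0$ we find $\|Vu\|_p^p\leq\|g\|_p\|Vu\|_p^{p-1}+\frac12\|Vu\|_p^p$, and (\ref{E:sep}) follows.

To prove (\ref{E:grad}) we may assume (\ref{E:CD}). Indeed, $\Omega$ with its metric and weight is an open subset of a compact weighted manifold, obtained by doubling a slightly larger domain, and we can apply Lemma \ref{L:GN} there. Put $X:=\|\nabla u\|_{2p}$ and $U:=\|\varphi\|_\infty$, and let $N$ be the expression in parentheses in (\ref{E:grad}). On $\supp\nu$ we have $(\lambda-\mathcal{L})u=\varphi+Ku-Vu+\langle b,\nabla u\rangle$, so (\ref{E:sep}) gives
\[\|(\lambda-\mathcal{L})u\|_p\leq(K+3)UN^2+3NX.\]
By Lemma \ref{L:GN}, $X^2\leq c_1\big((K+4)U^2N^2+3UNX\big)$, and this implies (\ref{E:grad}).
\end{proof}

With these two lemmas at hand we prove the theorem.

\begin{proof}[Proof of Theorem \ref{T:main}]
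Write $L=L_\mu$ and let $Y$ be the closure of $(1-L)C_c^\infty(M)$ in $L^p(\mu)$. It is a weakly closed subspace, and it suffices to show that it contains any given $\varphi\in C_c^\infty(M)$.

\emph{Step 1. Cutoff functions.} Since $M$ is complete, there is a smooth proper function $r\geq0$ with $|\nabla r|\leq1$. Fix an integer $R\geq1$ and choose $\omega_0,\zeta_0,\chi_0\in C^\infty(\mathbb{R})$ such that $\omega_0\geq0$, $|\omega_0'|\leq\varepsilon$, $0\leq\zeta_0,\chi_0\leq1$ and
\begin{align*}
\omega_0&=\varepsilon R/4\ \text{ on }(-\infty,R/2], & \omega_0&=0\ \text{ on }[R,\infty),\\
\zeta_0&=1\ \text{ on }(-\infty,R+1], & \zeta_0&=0\ \text{ on }[R+2,\infty),\\
\chi_0&=1\ \text{ on }(-\infty,R+2], & \chi_0&=0\ \text{ on }[R+3,\infty).
\end{align*}
Put $\zeta:=\zeta_0(r)$, $\chi:=\chi_0(r)$ and $\nu:=\chi^{2p}\mu$. The measure $\nu$ is differentiable and has compact support, and
\[\beta_\nu=\beta_\mu+2p\,\nabla\chi/\chi\in L^{2p}(\nu).\]
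On $\{r\leq R+2\}$ we have $\nu=\mu$ and $\beta_\nu=\beta_\mu$. Both $\nabla\zeta$ and $L\zeta\in L^p(\mu)$ vanish outside $S:=\{R+1\leq r\leq R+2\}$.

\emph{Step 2. Approximate solutions.} Choose smooth vector fields $b_n$ converging to $\beta_\nu$ in $L^{2p}(\nu)$, and let $V_n:=(\omega_0(r)+1/n)^{-2}$. Then
\begin{equation}\label{E:Vn}
V_n\to\infty\ \text{ a.e. on }S,\qquad \limsup_nV_n\leq\frac{16}{\varepsilon^2R^2}\ \text{ a.e. on }\{r<R/2\}.
\end{equation}
Let $u_n$ be the function which Lemma \ref{L:confine} provides for $\varphi$, $b_n$ and $V_n$. By (\ref{E:grad}) the gradients $\nabla u_n$ are bounded in $L^{2p}(\nu)$. Hence $f_n:=\langle b_n-\beta_\nu,\nabla u_n\rangle$ tends to zero in $L^p(\nu)$, and by (\ref{E:sep}),
\begin{equation}\label{E:Vu}
\limsup_n\|V_nu_n\|_{L^p(\nu)}\leq2\|\varphi\|_{L^p(\mu)}.
\end{equation}
From (\ref{E:approx}) we obtain the $\mu$-a.e. identity
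\begin{equation}\label{E:identity}
(1-L)(\zeta u_n)=\zeta\varphi+\zeta f_n-\zeta V_nu_n-u_nL\zeta-2\langle\nabla\zeta,\nabla u_n\rangle,
\end{equation}
whose left hand side belongs to $Y$.

\emph{Step 3. The limit $n\to\infty$.} By (\ref{E:Vn}) and (\ref{E:Vu}) we have $u_n\to0$ in $\mu$-measure on $S$. As $|u_n|\leq\|\varphi\|_\infty$, it follows that $u_nL\zeta\to0$ in $L^p(\mu)$. The functions $\langle\nabla\zeta,\nabla u_n\rangle$ are bounded in $L^p(\mu)$, and for every test function $\psi$ formula (\ref{E:ibp}) gives
\[\int\psi\langle\nabla\zeta,\nabla u_n\rangle\,d\mu=-\int_Su_n\big(\psi L\zeta+\langle\nabla\zeta,\nabla\psi\rangle\big)\,d\mu\longrightarrow0.\]
So they tend to zero weakly in $L^p(\mu)$. By (\ref{E:Vu}) a subsequence of $\zeta V_nu_n$ converges weakly in $L^p(\mu)$ to some $g_R$. From (\ref{E:identity}), (\ref{E:Vu}) and (\ref{E:Vn}) we conclude that $\zeta\varphi-g_R\in Y$ and
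\[\|g_R\|_{L^p(\mu)}\leq2\|\varphi\|_{L^p(\mu)},\qquad |g_R|\leq\frac{16\|\varphi\|_\infty}{\varepsilon^2R^2}\quad\mu\text{-a.e. on }\{r<R/2\}.\]

\emph{Step 4. The limit $R\to\infty$.} The functions $g_R$ are bounded in $L^p(\mu)$ and tend to zero $\mu$-a.e. Since $p>1$, they tend to zero weakly. Moreover, $\zeta_0(r)\varphi\to\varphi$ in $L^p(\mu)$. Therefore $\varphi\in Y$.
\end{proof}

\section{Smooth truncations of the density}\label{S:trunc}

In this section we assume (\ref{E:CD}). We begin with a pointwise multiplicative estimate, modeled on the first order case of \cite[Lemma 4.2]{HK}. As there, the time integral in the potential is split at a point which is then optimized separately for each $x$. A truncated density has only one derivative, and for this reason we have to admit a term in divergence form.

\begin{lem}\label{L:pointwise}
Let $v\in W^{1,2}(m)$ be bounded, let $f$ be a function and $F$ a vector field in $L^{2p}(m)$, and assume that all three have compact support. Suppose that
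\begin{equation}\label{E:weak}
\int\big(\lambda v\psi+\langle\nabla v,\nabla\psi\rangle\big)\,dm=\int\big(f\psi+\langle F,\nabla\psi\rangle\big)\,dm
\end{equation}
for all $\psi\in C_c^\infty(M)$. Let $Z:=\mathcal{R}\mathcal{R}'F$, where $\mathcal{R}'$ is the $L^2(m)$-adjoint of $\mathcal{R}$. Then for $1<q<p$ we have, with a constant $c$ depending only on $q$,
\begin{equation}\label{E:pointwise}
|\nabla v|\leq c\,\|v\|_\infty^{1/2}\big((|f|^q)^\ast\big)^{1/(2q)}+|Z|+|Z|^\ast\quad m\text{-a.e.}
\end{equation}
Moreover, with a constant $c$ depending only on $p$,
\begin{equation}\label{E:integrated}
\int|\nabla v|^{2p}dm\leq c\int\big(\|v\|_\infty^p|f|^p+|F|^{2p}\big)\,dm.
\end{equation}
\end{lem}

\begin{proof}
Both $f$ and $F$ are square integrable. The function $w:=(\lambda-\mathcal{L})^{-1/2}\mathcal{R}'F$ is the solution in $W^{1,2}(m)$ of (\ref{E:weak}) with $f=0$, and $\nabla w=Z$. Hence $v-w=(\lambda-\mathcal{L})^{-1}f=\int_0^\infty Q_sf\,ds$. Splitting this integral at $t>0$ gives
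\[v=Q_tv+\int_0^tQ_sf\,ds+w-Q_tw,\]
where the integral converges in $W^{1,2}(m)$. We apply Proposition \ref{P:facts} (iv) to the first two terms and (iii) to the last one, and obtain
\[|\nabla v|\leq c(q)\,t^{-1/2}\|v\|_\infty+2c(q)\,t^{1/2}\big((|f|^q)^\ast\big)^{1/q}+|Z|+|Z|^\ast.\]
Outside one null set this holds for all rational $t>0$. Taking the infimum over $t$ at each point yields (\ref{E:pointwise}).

Now let $q=(1+p)/2$ and integrate the power $2p$ of (\ref{E:pointwise}). Proposition \ref{P:facts} (i), with the exponents $p/q$ and $2p$, removes the maximal functions. Proposition \ref{P:facts} (ii), with the exponents $2p$ and $(2p)'$, gives $\|Z\|_{L^{2p}(m)}\leq c\|F\|_{L^{2p}(m)}$. This proves (\ref{E:integrated}).
\end{proof}

We turn to the multiplicative inequality. In its proof $c$ denotes constants that depend only on $p$.

\begin{proof}[Proof of Lemma \ref{L:GN}]
Write $\mu=\rho\,m$, $\beta=\beta_\mu$ and $U=\|u\|_\infty$. Fix $T\in C_c^\infty((1/2,4))$ with $0\leq T\leq1$ and $T=1$ on $[1,2]$. For $k\in\mathbb{Z}$ set
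\[\eta_k:=T(2^{-k}\rho),\qquad A_k:=\{2^{k-1}<\rho<2^{k+2}\}.\]
By the chain rule $\eta_k\in W^{1,1}_{loc}(M)$ and $\nabla\eta_k=2^{-k}\rho\,T'(2^{-k}\rho)\beta$. Consequently
\[0\leq\eta_k\leq\mathbf{1}_{A_k},\qquad|\nabla\eta_k|\leq c\,|\beta|\mathbf{1}_{A_k}.\]
Since $\rho$ is bounded below on $A_k$, we have $\nabla\eta_k\in L^{2p}(m)$. An integration by parts shows that $v_k:=\eta_ku$ satisfies (\ref{E:weak}) with
\[f=\eta_k(\lambda-\mathcal{L})u-\langle\nabla\eta_k,\nabla u\rangle,\qquad F=u\nabla\eta_k.\]
On $E_k:=\{2^k\leq\rho<2^{k+1}\}$ we have $\nabla v_k=\nabla u$ a.e., and on $A_k$ we have $2^{k+1}\leq4\rho$. Therefore (\ref{E:integrated}) implies
\begin{align*}
\int_{E_k}|\nabla u|^{2p}d\mu&\leq2^{k+1}\int|\nabla v_k|^{2p}dm\\
&\leq c\int_{A_k}\Big(U^p|(\lambda-\mathcal{L})u|^p+U^p|\beta|^p|\nabla u|^p+U^{2p}|\beta|^{2p}\Big)d\mu.
\end{align*}
The sets $E_k$ partition $\{\rho>0\}$, and no point lies in more than three of the sets $A_k$. We sum over $k$ and use the Cauchy-Schwarz inequality. For the finite number $X:=\|\nabla u\|_{L^{2p}(\mu)}$ this gives
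\[X^{2p}\leq c\Big(U^p\|(\lambda-\mathcal{L})u\|_{L^p(\mu)}^p+U^p\|\beta\|_{L^{2p}(\mu)}^pX^p+U^{2p}\|\beta\|_{L^{2p}(\mu)}^{2p}\Big).\]
The middle term is absorbed by Young's inequality, and (\ref{E:GN}) follows.
\end{proof}

\section{$L^p$-uniqueness on Wiener spaces}\label{S:Wiener}

For Gaussian reference measures the constant in Lemma \ref{L:confine} depends on $p$ only, and this allows us to pass to infinite dimensions. For the standard facts used below see \cite[Chapter 5]{Bog}.

Let $(B,H,\gamma)$ be an infinite dimensional abstract Wiener space. In this section $\nabla$ is the $H$-derivative, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $H$, and $\mathcal{L}$ is the generator of the Ornstein-Uhlenbeck semigroup
\[P_tf(x)=\int_Bf\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,\gamma(dy).\]
Fix an orthonormal basis $(e_i)_{i\geq1}$ of $H$ contained in $B^\ast$. Let $\pi_d:=(e_1,\dots,e_d):B\to\mathbb{R}^d$, let $\Pi_d$ be the orthogonal projection of $H$ onto the span of $e_1,\dots,e_d$, and let $\mathbb{E}_d$ be the conditional expectation under $\gamma$ given $\pi_d$. It commutes with $P_t$ and $\mathcal{L}$, and
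\begin{equation}\label{E:commute}
\nabla\mathbb{E}_df=\Pi_d\mathbb{E}_d\nabla f,\qquad f\in W^{1,1}(B,\gamma).
\end{equation}
We denote by $\mathcal{F}C_c^\infty$ the linear span of the functions $F\circ\pi_d$ with $d\geq1$ and $F\in C_c^\infty(\mathbb{R}^d)$. It is an algebra, and $\nabla u$ and $\mathcal{L}u$ are bounded for each of its elements $u$.

Given $0\leq\rho\in W^{1,1}(B,\gamma)$ and $\mu=\rho\gamma$, we define $\beta_\mu$ and $L_\mu$ as before. Formula (\ref{E:ibp}) holds for $u\in\mathcal{F}C_c^\infty$ and all $v=F\circ\pi_d$, $F\in C_b^\infty(\mathbb{R}^d)$. If $|\beta_\mu|\in L^p(\mu)$, it follows as in Section \ref{S:prelim} that $(L_\mu,\mathcal{F}C_c^\infty)$ is a densely defined dissipative operator on $L^p(\mu)$. The results of \cite{LS, LR} require the $H$-valued part of the drift to be globally $2p$-integrable, and $p>3/2$. In the present setting both restrictions can be removed.

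\begin{theo}\label{T:Wiener}
Let $1<p<\infty$, $0\leq\rho\in W^{1,1}(B,\gamma)$ and $\mu=\rho\gamma$. Suppose that $|\beta_\mu|\in L^p(\mu)$ and that $|\beta_\mu|^{2p}$ is $\mu$-integrable over every ball in $B$. Then $(L_\mu,\mathcal{F}C_c^\infty)$ is $L^p$-unique.
\end{theo}

\begin{proof}
We first construct a substitute for the function $r$. Let $g$ be a positive multiple of the norm of $B$ such that $g(h)\leq|h|$ for $h\in H$, and put $r:=P_1g$. Then $|\nabla r|\leq1$, and $r\geq g/e$ by Jensen's inequality. Near $t=1$ the function $t\mapsto P_tg(x)$ is Lipschitz with constant $c(1+g(x))$, so that $|\mathcal{L}r|\leq c(1+r)$.

The functions $r_d:=\mathbb{E}_dr=P_1\mathbb{E}_dg$ are smooth functions of $\pi_d$. They are proper on $\mathbb{R}^d$, because $r$, and hence $r_d$, dominates a positive multiple of $|\pi_d|$. They satisfy
\begin{equation}\label{E:rd}
|\nabla r_d|\leq1,\qquad|\mathcal{L}r_d|\leq c(1+r_d),
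\end{equation}
and by martingale convergence $r_d\to r$, $\nabla r_d\to\nabla r$ and $\mathcal{L}r_d\to\mathcal{L}r$ a.e.

Write $L=L_\mu$, let $Y$ be the closure of $(1-L)\mathcal{F}C_c^\infty$ in $L^p(\mu)$, and fix $\varphi\in\mathcal{F}C_c^\infty$ and $R\geq1$. Define $\omega_0$, $\zeta$, $\chi$, $\nu$ and $S$ as in Step 1 of the proof of Theorem \ref{T:main}. The functions $\zeta_0(r_d)$ belong to $\mathcal{F}C_c^\infty$. They and their gradients converge boundedly a.e. to $\zeta$ and $\nabla\zeta$. By (\ref{E:rd}) we have $|L\zeta_0(r_d)|\leq c_R(1+|\beta_\mu|)$, so $L\zeta_0(r_d)$ converges in $L^p(\mu)$ to
\[L\zeta:=\zeta_0'(r)\big(\mathcal{L}r+\langle\beta_\mu,\nabla r\rangle\big)+\zeta_0''(r)|\nabla r|^2.\]
It follows that (\ref{E:ibp}) holds for $u=\zeta$ and $v\in\mathcal{F}C_c^\infty$, and that
\begin{equation}\label{E:inY}
\zeta(1-L)u-uL\zeta-2\langle\nabla\zeta,\nabla u\rangle\in Y\quad\text{for all }u\in\mathcal{F}C_c^\infty.
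\end{equation}

The measure $\nu$ is concentrated on a ball. Hence $|\beta_\nu|\in L^{2p}(\nu)$, and the marginals $\nu_d:=\nu\circ\pi_d^{-1}$ have compact support. By (\ref{E:commute}) the measure $\nu_d$ is differentiable on $\mathbb{R}^d$, weighted with the standard Gaussian measure, and $\beta_{\nu_d}\circ\pi_d$ is the conditional expectation of $\Pi_d\beta_\nu$ under $\nu$ given $\pi_d$. Choose $d_n\uparrow\infty$ such that $\varphi$ is a function of $\pi_{d_1}$, together with smooth vector fields $b_n$ on $\mathbb{R}^{d_n}$ which, viewed as $H$-valued maps on $B$, converge to $\beta_\nu$ in $L^{2p}(\nu)$. By Jensen's inequality,
\[\|b_n-\beta_{\nu_{d_n}}\|_{L^{2p}(\nu_{d_n})}\leq\|b_n-\beta_\nu\|_{L^{2p}(\nu)}\longrightarrow0.\]

We apply Lemma \ref{L:confine} on $\mathbb{R}^{d_n}$, with $K=0$, to $\nu_{d_n}$, $\varphi$, $b_n$ and $V_n:=(\omega_0(r_{d_n})+1/n)^{-2}$. This gives functions $u_n\in\mathcal{F}C_c^\infty$ with $|u_n|\leq\|\varphi\|_\infty$. Since $c_2$ does not depend on $d_n$, their gradients are bounded in $L^{2p}(\nu)$. Thus $f_n:=\langle b_n-\beta_\nu,\nabla u_n\rangle\to0$ in $L^p(\nu)$, and (\ref{E:Vu}) holds. Property (\ref{E:Vn}) holds because $r_{d_n}\to r$ a.e. By (\ref{E:approx}) and (\ref{E:inY}) the right hand side of (\ref{E:identity}) belongs to $Y$. These are all the facts used in Steps 3 and 4 of the proof of Theorem \ref{T:main}, and those steps give $\varphi\in Y$.
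\end{proof}

\section{Comments on the exponent}\label{S:sharp}

We return to $\mathbb{R}^d$ with Lebesgue measure, where $L=L_\mu=\rho^{-1}\diverg(\rho\nabla\,\cdot\,)$. On the line the densities $\rho=|x|^a$ with $a$ slightly less than $2p-1$ show that the exponent $2p$ cannot be lowered, see \cite[Chapter 2]{E}. There uniqueness fails because $\rho$ vanishes. The next theorem shows that for $d\geq2p$ nothing is gained by excluding zeros and poles.

\begin{theo}\label{T:sharp}
Let $d\geq3$ and $1<p\leq q<\min\{d,2p\}$. There is a density $\rho\in W^{1,q}_{loc}(\mathbb{R}^d)$, bounded between two positive constants, such that $(L,C_c^\infty(\mathbb{R}^d))$ is not $L^p$-unique.
\end{theo}

We place a Cantor set $\Sigma$ in a hyperplane and make $\rho$ small along the rest of this hyperplane. A solution of finite energy can then leave $\Sigma$ with opposite signs on the two sides, at a rate which no smooth function can follow.

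We use three classical facts about the equation $\diverg(\rho\nabla u)=0$ with measurable $\rho$ bounded between positive constants. First, weak solutions are continuous, \cite[Chapter 8]{GT}. Second, there is a symmetric fundamental solution $\Gamma$ with $0<\Gamma(x,z)\leq C|x-z|^{2-d}$, \cite{LSW}. Third, the boundary Harnack principle holds, \cite{CFMS}: Let $e$ be the last unit vector and $y_d=0$. If $v_1$ and $v_2$ are positive solutions in $B(y,8r)\cap\{x_d>0\}$ that vanish continuously on $\{x_d=0\}$, then
\begin{equation}\label{E:BHP}
\frac{v_1}{v_2}\leq C\,\frac{v_1(y+re)}{v_2(y+re)}\quad\text{in }B(y,r)\cap\{x_d>0\},
\end{equation}
where $C$ depends only on $d$ and the bounds for $\rho$.

\begin{proof}
\emph{Step 1. The density.} Choose $k$ with $\max\{q,2\}<k<\min\{d,2p\}$ and put $s:=d-k\in(0,d-2)$. Let $\Sigma\subset B(0,1)\cap\{x_d=0\}$ be a self-similar Cantor set carrying a probability measure $\sigma$ with $\sigma(B(y,t))\asymp t^s$ for $y\in\Sigma$ and $0<t\leq1$. Write $\delta:=\dist(\cdot,\Sigma)$. Dyadic decomposition shows that $\delta^{-\theta}$ is locally integrable for $\theta<k$, and that on bounded sets
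\begin{equation}\label{E:Riesz}
\int|x-y|^{-\kappa}\sigma(dy)\asymp\delta(x)^{s-\kappa}\quad\text{for each }\kappa>s.
\end{equation}
Let $\Omega:=B(0,4)$ and $\Omega^+:=\Omega\cap\{x_d>0\}$. Fix $\kappa\in(s,d-2)$ and let $g$ be the integral in (\ref{E:Riesz}). Differentiating under the integral sign we find that in $\Omega^+$,
\[|\nabla g|\leq Cg/\delta,\qquad|\partial_dg|\leq Cx_d\,g/\delta^2,\qquad-\Delta g\asymp g/\delta^2.\]
Put $\ell:=g^{-1/(\kappa-s)}$ and $\tau:=x_d/\ell$. These functions are smooth on $\mathbb{R}^d\setminus\Sigma$. In $\Omega^+$ we have $\ell\asymp\delta$, $0<\tau\leq C$, $|\nabla\ell|\leq C$, $|\partial_d\ell|\leq C\tau$ and $|\Delta\ell|\leq C/\ell$. Since $\nabla\tau=(e-\tau\nabla\ell)/\ell$, it follows that
\begin{equation}\label{E:tau}
\ell|\nabla\tau|\geq1-C\tau,\qquad\ell|\langle\nabla\tau,\nabla\ell\rangle|+\ell^2|\Delta\tau|\leq C\tau.
\end{equation}
For $0<\alpha<1$ the function $\ell^\alpha$ is a negative power of $g$, and so
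\begin{equation}\label{E:ell}
\Delta\ell^\alpha\geq\frac{\alpha}{\kappa-s}\,\ell^\alpha\,\frac{-\Delta g}{g}\geq c\,\alpha\,\ell^{\alpha-2}.
\end{equation}

For a small $\eta>0$, to be fixed in Step 2, choose a smooth function $a$ on $[0,\infty)$ with $a=\eta^2$ on $[0,\eta]$, $a=1$ on $[2\eta,\infty)$ and $0\leq a'\leq2/\eta$. We define
\[\rho:=a(|\tau|).\]
This function is smooth off $\Sigma$ and even in $x_d$, and $\eta^2\leq\rho\leq1$. On bounded sets $|\nabla\rho|\leq C_\eta/\delta$. Since $q<k$ and almost every line parallel to a coordinate axis misses $\Sigma$, we have $\rho\in W^{1,q}_{loc}(\mathbb{R}^d)$.

\emph{Step 2. A slowly vanishing solution.} Let
\[j(t):=\eta+\min\{t,2\eta\},\qquad f(t):=\int_0^t\frac{j(t')}{a(t')}\,dt',\qquad v:=\ell^\alpha f(\tau).\]
For small $\eta$ we have $0\leq f(\tau)\leq7$ in $\Omega^+$, and $f(\tau)\geq1$ where $\tau\geq\eta$. The function $v$ is locally of class $C^{1,1}$ in $\Omega^+$. With $a$, $f$ and $j$ evaluated at $\tau$,
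\[\diverg(\rho\nabla v)=af\Delta\ell^\alpha+(a'f+2j)\langle\nabla\tau,\nabla\ell^\alpha\rangle+\ell^\alpha\big(j'|\nabla\tau|^2+j\Delta\tau\big)\]
a.e. By (\ref{E:tau}) and (\ref{E:ell}), with $c$ and $C$ independent of $\alpha$ and $\eta$,
\[\ell^{2-\alpha}\diverg(\rho\nabla v)\geq c\,\alpha af-C\alpha\,\tau a'f-C\eta+j'\ell^2|\nabla\tau|^2.\]
Where $\tau<2\eta$ we have $j'=1$ and $\tau a'\leq4$, and the right hand side is at least $(1-2C\eta)^2-28C\alpha-C\eta$. Where $\tau\geq2\eta$ it is at least $c\alpha-C\eta$. We first fix a small $\alpha<\min\{1,2-k/p\}$ and then a small $\eta$, in such a way that both bounds are positive and that $\tau(y+te)\geq\eta$ for all $y\in\Sigma$ and $0<t\leq1$. The latter is possible because $\delta(y+te)=t$. Then $v$ is a subsolution in $\Omega^+$. From now on constants may depend on $\alpha$ and $\eta$.

Let $u_0\in W^{1,2}(\Omega)$ solve $\diverg(\rho\nabla u_0)=0$ with boundary values $x_d$. It is continuous on $\overline{\Omega}$, odd in $x_d$ and positive in $\Omega^+$. The function $v$ extends continuously to the closure of $\Omega^+$, vanishes on the flat part of the boundary, including $\Sigma$, and is at most $Cx_d$ on the spherical part. By the maximum principle $v\leq Cu_0$, and therefore
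\begin{equation}\label{E:slow}
u_0(y+te)\geq c\,t^\alpha,\qquad y\in\Sigma,\ 0<t\leq1.
\end{equation}

\emph{Step 3. A singular solution.} Let $\bar z$ be the reflection of $z$ in $\{x_d=0\}$ and put $G(x,z):=\Gamma(x,z)-\Gamma(x,\bar z)$. This function is odd in $x_d$. For $x_d,z_d>0$ it is the Green function of the half space, and $0<G\leq\Gamma$. We claim that
\begin{equation}\label{E:Martin}
G(x,z)\leq C|x-z|^{2-d-\alpha}\,u_0(z)
\end{equation}
for $x\in\Omega^+$ and $z=y+te$ with $y\in\Sigma$, $0<t\leq1$. Put $r:=|x-z|/20$. If $t\geq r$, the claim follows from (\ref{E:slow}). If $t<r$, then $B(y,8r)\subset\Omega$ and $|x-y|\geq19r$. We can thus apply (\ref{E:BHP}) to $G(x,\cdot)$ and $u_0$, and the claim follows from (\ref{E:slow}) with $r$ in place of $t$.

For $0<t<1$ and $x\in\Omega$ define
\[h_t(x):=\int\frac{G(x,y+te)}{u_0(y+te)}\,\sigma(dy).\]
By (\ref{E:Martin}) and (\ref{E:Riesz}) we have $0\leq h_t(x)\leq C\delta(x-te)^{2-k-\alpha}$ in $\Omega^+$. The condition $\alpha<2-k/p$ means that $(k-2+\alpha)p'<k$. Since $h_t$ is odd in $x_d$, the family $(h_t)$ is bounded in $L^{p'}(\Omega)$. Let $h$ be a weak limit along a sequence $t\to0$.

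Fix $\chi_1\in C_c^\infty(\Omega)$ equal to one on $B(0,2)$ and put $u_1:=\chi_1u_0$. Then $Lu_1\in C_c^\infty(\Omega\setminus\Sigma)$ in the weak sense. For $u\in C_c^\infty(\Omega)$, and also for $u=u_1$, Green's representation formula gives
\[-\int h_tLu\,d\mu=\int\frac{u(y+te)-u(y-te)}{u_0(y+te)}\,\sigma(dy).\]
For smooth $u$ the right hand side is $O(t^{1-\alpha})$ by (\ref{E:slow}), while for $u=u_1$ it equals $2$. Hence
\begin{equation}\label{E:h}
\int hLu\,d\mu=0\ \text{ for all }u\in C_c^\infty(\Omega),\qquad\int hLu_1\,d\mu=-2.
\end{equation}

\emph{Step 4. Conclusion.} By (\ref{E:h}) and elliptic regularity $h$ is smooth in $\Omega\setminus\Sigma$. Let $\chi\in C_c^\infty(\Omega)$ be equal to one near $\supp\chi_1$. The function $h_1:=hL\chi+2\langle\nabla\chi,\nabla h\rangle$ is smooth, has compact support and vanishes on $\supp\chi_1$. Applying (\ref{E:h}) to $\chi u$ and integrating by parts we obtain
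\begin{equation}\label{E:adjoint}
\int\chi h\,Lu\,d\mu=\int h_1u\,d\mu,\qquad u\in C_c^\infty(\mathbb{R}^d).
\end{equation}

Let $A$ be the generator in $L^p(\mu)$ of the Markov semigroup $(T_t)_{t>0}$ associated with the form $\int|\nabla u|^2d\mu$ on $W^{1,2}(\mathbb{R}^d)$. Every bounded $u\in W^{1,2}(\mathbb{R}^d)$ with compact support and $Lu\in L^p(\mu)$ lies in the domain of $A$, and $Au=Lu$. This is seen by differentiating $\int u\,T_t\psi\,d\mu$ in $t$ for $\psi\in L^1(\mu)\cap L^\infty(\mu)$. Thus $A$ extends $(L,C_c^\infty(\mathbb{R}^d))$, and its domain contains $u_1$. If $C_c^\infty(\mathbb{R}^d)$ were a core for $A$, then (\ref{E:adjoint}) would hold for $u=u_1$. But for this function the left hand side is $-2$ and the right hand side is $0$.
\end{proof}

\section{Comments on the planar case}\label{S:plane}

Lee proved essential self-adjointness for densities $\rho\in W^{1,d}_{loc}(\mathbb{R}^d)$ with $\log\rho$ locally bounded when $d\geq3$, and asked whether the same is true for $d=2$, \cite[Section 1]{Lee}. We show that it is not. The singular solution in our example is a logarithmically damped dipole. Solutions of this type were used in \cite{JMV}, following Serrin, for equations with continuous matrix coefficients. Here the coefficient has to be scalar, and we find it by solving a transport equation.

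\begin{theo}\label{T:plane}
There is a continuous, strictly positive $\rho\in W^{1,2}_{loc}(\mathbb{R}^2)$, smooth off the origin and equal to one outside a disc, such that $(L,C_c^\infty(\mathbb{R}^2))$ is not essentially self-adjoint in $L^2(\mu)$.
\end{theo}

\begin{proof}
We first work near infinity and write $z=x_1+ix_2$. Let $F(z):=\mathrm{Re}(z/\log z)$, with the principal branch of the logarithm. Choose $\theta\in C^\infty(\mathbb{R})$ with $\theta(t)+\theta(-t)=1$ and $\theta(t)=1$ for $t\geq1/2$. For $|z|>2$ put
\[\Phi(z):=\theta(x_1/|z|)\,F(z)-\theta(-x_1/|z|)\,F(-\bar z).\]
This function is smooth, odd in $x_1$, and harmonic outside the double cone $\mathcal{C}:=\{|x_1|\leq|z|/2\}$. As $R\to\infty$,
\begin{equation}\label{E:scaling}
\frac{\log R}{R}\,\Phi(Rz)=x_1+O\Big(\frac1{\log R}\Big)\quad\text{in }C^3(\{1/4\leq|z|\leq4\}).
\end{equation}
So for large $|z|$ we have $\partial_1\Phi>0$, and the gradient lines of $\Phi$ are graphs over the $x_1$-axis with slope $\partial_2\Phi/\partial_1\Phi=O(1/\log|z|)$. This slope is odd in $x_1$. Consequently the gradient line through a distant point $z\in\mathcal{C}$ crosses $\mathcal{C}$ transversally, along an arc that is symmetric about the $x_2$-axis and lies in the annulus with radii $|z|/2$ and $2|z|$. Define
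\[w(z):=-\int\frac{\Delta\Phi}{\partial_1\Phi}\,dx_1,\]
the integral being taken along this arc from its left endpoint to $z$, and set $w:=0$ outside $\mathcal{C}$. The integrand is smooth, vanishes outside $\mathcal{C}$ and is odd in $x_1$, so its integral over the whole arc is zero. Hence for large $|z|$ the function $w$ is smooth and even in $x_1$. It satisfies $\langle\nabla w,\nabla\Phi\rangle=-\Delta\Phi$, that is,
\[\diverg(e^w\nabla\Phi)=0.\]
The function $w(R\,\cdot)$ is obtained by the same construction from the left hand side of (\ref{E:scaling}). By differentiable dependence on initial values it follows that $|w|+|z||\nabla w|\leq C/\log|z|$.

In the plane the last equation is invariant under inversion. For small $x\neq0$ put $\rho(x):=\exp w(x/|x|^2)$ and $h(x):=\Phi(x/|x|^2)$. Then $\diverg(\rho\nabla h)=0$ in a punctured disc, $\rho$ is even and $h$ is odd in $x_1$, and
\begin{equation}\label{E:bounds}
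|\rho-1|+|x||\nabla\rho|+|x||h|\leq\frac{C}{\log(1/|x|)},\qquad|x|^2|\nabla h|\asymp\frac1{\log(1/|x|)}.
\end{equation}
After shrinking the disc we extend $\rho$ to a positive function that is smooth off the origin and equal to one far away, and we set $\rho(0):=1$. By (\ref{E:bounds}) the density $\rho$ is continuous and lies in $W^{1,2}_{loc}(\mathbb{R}^2)$. Near the origin $h$ is square integrable, but $\nabla h$ is not.

Let $\chi$ be a smooth cutoff function supported in the disc and equal to one near the origin. The function $h_1:=L(\chi h)$, computed off the origin, is smooth and has compact support in the punctured disc. For $u\in C_c^\infty(\mathbb{R}^2)$ and small $t$, Green's formula gives
\[\int_{|x|>t}\big(\chi h\,Lu-h_1u\big)\,d\mu=\int_{|x|=t}\rho\,\big(u\,\partial_rh-h\,\partial_ru\big)\,ds.\]
Since $\rho\,\partial_rh$ is odd in $x_1$, we may replace $u$ by $u-u(0)$ on the right hand side. By (\ref{E:bounds}) it is then $O(1/\log(1/t))$. Letting $t\to0$ we see that $\chi h$ belongs to the domain of the adjoint of $(L,C_c^\infty(\mathbb{R}^2))$. By (\ref{E:ibp}) the domain of the closure is contained in $W^{1,2}(\mathbb{R}^2)$, so it does not contain $\chi h$. The closure is therefore not self-adjoint.
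\end{proof}

Together with known results in low dimensions, these examples determine the admissible exponents for nondegenerate densities.

\begin{cor}\label{C:class}
Let $d\geq1$ and $2\leq q<\infty$. The operator $(L,C_c^\infty(\mathbb{R}^d))$ is essentially self-adjoint for every $\rho\in W^{1,q}_{loc}(\mathbb{R}^d)$ with locally bounded $\log\rho$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $d=1$,
\item[(ii)] $d=2$ and $q>2$,
\item[(iii)] $d=3$ and $q\geq3$,
\item[(iv)] $d\geq4$ and $q\geq4$.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency is \cite[Theorem 2.3]{W} in case (i), \cite[Theorem 7]{BKR} in case (ii) and \cite[Theorem 1.1]{Lee} in case (iii). In case (iv) it follows from \cite[Theorem 1]{Kolb} or from Theorem \ref{T:main}. Necessity follows from Theorem \ref{T:plane} and from Theorem \ref{T:sharp} with $p=2$.
\end{proof}

\begin{thebibliography}{XX}

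\bibitem{Ba}
D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lect. Notes Math. {\bf 1247}, Springer, Berlin, 1987, 137--172.

\bibitem{BGL}
D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, Cham, 2014.

\bibitem{Bog}
V.I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., Providence, 1998.

\bibitem{BKR}
V.I. Bogachev, N.V. Krylov, M. R\"ockner, \emph{Elliptic regularity and essential self-adjointness of Dirichlet operators on $\mathbb{R}^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 24} (1997), 451--461.

\bibitem{BR}
V.I. Bogachev, M. R\"ockner, \emph{On $L^p$-uniqueness of symmetric diffusion operators on Riemannian manifolds}, Sb. Math. {\bf 194} (2003), 969--978.

\bibitem{CFMS}
L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. {\bf 30} (1981), 621--640.

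\bibitem{CD}
A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Bellman function and linear dimension-free estimates in a theorem of Bakry}, J. Funct. Anal. {\bf 265} (2013), 1085--1104.

\bibitem{D}
E.B. Davies, \emph{Some norm bounds and quadratic form inequalities for Schr\"odinger operators}, J. Operator Theory {\bf 9} (1983), 147--162.

\bibitem{E}
A. Eberle, \emph{Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators}, Lect. Notes Math. {\bf 1718}, Springer, Berlin, 1999.

\bibitem{E00}
A. Eberle, \emph{$L^p$ uniqueness of non-symmetric diffusion operators with singular drift coefficients. I. The finite-dimensional case}, J. Funct. Anal. {\bf 173} (2000), 328--342.

\bibitem{GT}
D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Hed}
L.I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. {\bf 36} (1972), 505--510.

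\bibitem{HK}
M. Hinz, S. Kang, \emph{Capacities, removable sets and $L^p$-uniqueness on Wiener spaces}, arXiv:1805.03764.

\bibitem{HMS}
M. Hinz, J. Masamune, K. Suzuki, \emph{Removable sets and $L^p$-uniqueness on manifolds and metric measure spaces}, arXiv:2204.01378.

\bibitem{JMV}
T. Jin, V. Maz'ya, J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris {\bf 347} (2009), 773--778.

\bibitem{Kolb}
M. Kolb, \emph{On the strong uniqueness of some finite dimensional Dirichlet operators}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 11} (2008), 279--293.

\bibitem{Lee}
H. Lee, \emph{Strong uniqueness of finite dimensional Dirichlet operators with singular drifts}, arXiv:2111.03661.

\bibitem{L99}
V. Liskevich, \emph{On the uniqueness problem for Dirichlet operators}, J. Funct. Anal. {\bf 162} (1999), 1--13.

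\bibitem{LR}
V. Liskevich, M. R\"ockner, \emph{Strong uniqueness for certain infinite dimensional Dirichlet operators and applications to stochastic quantization}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 27} (1998), 69--91.

\bibitem{LS}
V. Liskevich, Yu. Semenov, \emph{Dirichlet operators: a priori estimates and the uniqueness problem}, J. Funct. Anal. {\bf 109} (1992), 199--213.

\bibitem{LSW}
W. Littman, G. Stampacchia, H.F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) {\bf 17} (1963), 43--77.

\bibitem{O}
N. Okazawa, \emph{An $L^p$ theory for Schr\"odinger operators with nonnegative potentials}, J. Math. Soc. Japan {\bf 36} (1984), 675--688.

\bibitem{RZ}
M. R\"ockner, T.S. Zhang, \emph{Uniqueness of generalized Schr\"odinger operators II}, J. Funct. Anal. {\bf 119} (1994), 455--467.

\bibitem{St}
E.M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood-Paley Theory}, Princeton Univ. Press, Princeton, 1970.

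\bibitem{W}
N. Wielens, \emph{The essential self-adjointness of generalized Schr\"odinger operators}, J. Funct. Anal. {\bf 61} (1985), 98--115.

\end{thebibliography}
\end{document}
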